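\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sect}{\operatorname{Sect}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}

\title{On the deleted squares of product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55R80, 55R70, 55S35, 57R19}

\begin{abstract}
Homotopy equivalent closed manifolds need not have homotopy equivalent deleted squares. We ask for which manifolds $X$ the deleted square of $M\times X$ depends only on the homotopy type of $M$. For closed orientable $M$ of odd dimension, we prove that this happens if and only if $X$ has a nowhere vanishing vector field. In particular, the products of two lens spaces with a circle have homotopy equivalent deleted squares exactly when the lens spaces are homotopy equivalent. The proofs use a desuspension obstruction and the cup products in a cyclic cover of the deleted square.
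\end{abstract}

\maketitle

\section{Introduction}
The deleted square $F_2(M)$ of a manifold $M$ is the complement of the diagonal in $M\times M$. Levitt \cite{levitt} proved that its homotopy type depends only on that of $M$ when $M$ is closed and $2$-connected. A result of Schultz gives the same conclusion for simply connected smooth manifolds; see Idrissi \cite{idrissi}, where recent progress on larger configurations can also be found. Longoni and Salvatore \cite{LS} showed that the conclusion fails for the lens spaces $L(7,1)$ and $L(7,2)$.

These lens spaces are not simple homotopy equivalent, and the work of Naef and Safronov \cite{NS} links such failures to Whitehead torsion. Multiplication by a closed manifold $X$ multiplies the torsion by the Euler characteristic $\chi(X)$, so the products $M\times S^1$ are the first test of whether the torsion is to blame. Raptis and Salvatore \cite{RS} took up this problem. They proved that, for aspherical $X$ other than a point, a certain covering space of $F_2(M\times X)$ is a homotopy invariant of $M$. This settles the case of Euclidean $X$, but it leaves the question open for $F_2(M\times S^1)$ itself, even when $M$ is a lens space.

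We answer the question for all $X$ when $M$ is orientable of odd dimension. All manifolds are assumed to be smooth and connected.

\begin{thm}
The following conditions on a manifold $X$ without boundary are equivalent.
\begin{enumerate}
\item[(a)] $X$ has a nowhere vanishing vector field, that is, either $X$ is not compact or $\chi(X)=0$.
\item[(b)] $F_2(M\times X)\simeq F_2(N\times X)$ for all homotopy equivalent closed orientable manifolds $M$ and $N$ of odd dimension.
\item[(c)] $F_2(M\times X)\simeq F_2(N\times X)$ for all homotopy equivalent $3$-dimensional lens spaces $M$ and $N$.
\end{enumerate}
If \textup{(a)} holds, then the conclusion of \textup{(b)} also holds for closed manifolds of any dimension, orientable or not, provided that no non-trivial element of $\pi_1(M)$ is conjugate to its inverse. If $\pi_1(M)$ is finite of odd order, the equivalence can be chosen to commute with the interchange of the two points.
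\end{thm}

The case of even-dimensional spheres $X$ gives analogues of the example of \cite{LS} in all odd dimensions above three; compare Bianchi \cite{bianchi}, who raises the problem of finding higher-dimensional examples. The case of the circle leads to a complete classification.

\begin{cor}
Let $L$ and $L'$ be lens spaces of the same dimension $d\ge 3$. Then $F_2(L\times S^1)$ and $F_2(L'\times S^1)$ are homotopy equivalent if and only if $L$ and $L'$ are. If $\pi_1(L)$ has odd order, the same is true of the spaces of unordered pairs.
\end{cor}

We do not treat configurations of three or more points. Nor do we know whether (b) holds for all closed manifolds when $X$ is a circle.

The paper is organized as follows. Section \ref{S:reduction} uses a vector field on $X$ to reduce the positive statements to a problem about the fiberwise suspension of $F_2(M)$ over $M\times M$. This problem is solved stably in Section \ref{S:stable}. The stable solution meets a single obstruction to desuspension, which is shown to vanish in Section \ref{S:obstruction}. The fiberwise methods of these sections are those of Aouina and Klein \cite{AK} and Klein and Williams \cite{KW}, and obstructions of the same quadratic type occur in the study of diagonals of Poincar\'e complexes \cite{klein:diag, KN}. Sections \ref{S:covers} and \ref{S:cup} prove that (c) implies (a). The invariant used there is the mod $p$ cup product in a $p$-fold cover of $F_2(L(p,q)\times X)$. Section \ref{S:circle} proves the corollary.


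\section{Deleted squares of products}\label{S:reduction}
This section isolates the information about $M$ which is needed to reconstruct $F_2(M\times X)$. Homotopy equivalent closed manifolds of dimension at most two are diffeomorphic, so we fix a homotopy equivalence $f: M\to N$ of closed manifolds of dimension $d\ge 3$.

\subsection{Fiberwise suspension}
Let $B=M\times M$, let $\Delta: M\to B$ be the diagonal map, and let $T$ interchange the factors of $B$. Choose a closed $T$-invariant tubular neighborhood $U$ of the diagonal. It is a disk bundle of $TM$ on which $T$ acts by $-1$. The compact manifold $A=B-\Int U$ is an equivariant deformation retract of $F_2(M)$. With $I=[-1,1]$, define
\[
Z\;=\;(A\times I)\,\cup\,(B\times \p I)\;\subset\; B\times I.
\]
This is the fiberwise unreduced suspension of $A$ over $B$. It comes with the two sections $s_\pm(b)=(b,\pm 1)$ and the free involution $(b,t)\mapsto (Tb,-t)$. The corresponding objects for $N$ will be marked with primes.

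We call $f$ \emph{admissible} if there is a homotopy equivalence $g: Z\to Z'$ which equals $f\times f\times\id$ on $B\times \p I$, and for which the square
\begin{equation}\label{E:square}
\begin{CD}
Z @>g>> Z'\\
@VVV @VVV\\
B @>f\times f>> B'
\end{CD}
\end{equation}
commutes up to a homotopy relative to $B\times\p I$. We call $f$ \emph{equivariantly admissible} if both $g$ and the homotopy can be chosen equivariant.

\subsection{The role of the vector field}

\begin{proposition}\label{P:reduction}
Let $X$ have a nowhere vanishing vector field. If $f$ is admissible, then $F_2(M\times X)\simeq F_2(N\times X)$. If $f$ is equivariantly admissible, then the equivalence can be chosen equivariant.
\end{proposition}

\begin{proof}
Write $TX=\R\oplus\xi$. The diagonal of $X\times X$ has a closed invariant tubular neighborhood $V=I\times D(\xi)$, with the involution acting by $-1$ on both factors. Let $C=(X\times X)-\Int V$. Since
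\[
F_2(M\times X)\;=\;(F_2(M)\times X\times X)\,\cup\,(B\times F_2(X)),
\]
the gluing lemma shows that this space is equivariantly homotopy equivalent to its subspace
\[
(A\times X\times X)\,\cup\,(B\times C)\;=\;(Z\times D(\xi))\,\cup\,(B\times C).
\]
The two sets on the right meet in $J=(Z\times S(\xi))\cup(B\times\p I\times D(\xi))$. Therefore $F_2(M\times X)$ and $F_2(N\times X)$ are the homotopy pushouts of the rows of the diagram
\[
\begin{CD}
Z\times D(\xi) @<<< J @>>> B\times C\\
@VV g\times\id V @VV g\times\id V @VV f\times f\times\id V\\
Z'\times D(\xi) @<<< J' @>>> B'\times C.
\end{CD}
\]
The vertical maps are homotopy equivalences, the middle one by the gluing lemma. The left square commutes. The right square commutes up to the homotopy given by that of \eqref{E:square} in the coordinate $B'$ and by the linear homotopy in the coordinate $I$. This homotopy is well defined on $J$ because it is constant on $B\times\p I\times D(\xi)$. We obtain a homotopy equivalence of the pushouts, which is equivariant if $g$ and the homotopy of \eqref{E:square} are.
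\end{proof}


\section{The stable problem}\label{S:stable}
We now show that every $f$ is equivariantly admissible after fiberwise stabilization. A space over $B$ will be regarded as the family of its homotopy fibers. Sections, maps and group actions are understood in the homotopy coherent sense; see \cite{MS} for foundations.

\subsection{Thom spaces}\label{S:thom}
For $b\in B$, let $Y_b$ be the homotopy fiber of $A'\to B'$ over $(f\times f)(b)$, and let $E_b$ be its unreduced suspension, with poles $s_\pm(b)$. The family $E$ is the pullback of $Z'\to B'$ along $f\times f$. It has two commuting involutions. One, again called $T$, is induced by the interchange of factors and preserves the suspension coordinate. The other, called $r$, reverses that coordinate in each fiber. The involution of $Z'$ corresponds to $Tr$.

A map $Z\to E$ over $B$ which preserves $s_\pm$ is the same as a section of $E$ over $A\times I$ equal to $s_\pm$ on $A\times\{\pm 1\}$. To prove that $f$ is admissible, it suffices to find such a section for which $Z\to E$ is an equivalence.

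Use $s_-$ as the base point in the fibers of $Z$ and $E$. A pointed map from $Z$ to a pointed family $\mathcal F$ over $B$ is a section of $\mathcal F$ with a null-homotopy over $A$. By excision, this is a section over $(U,\p U)$, that is, a map $S^{TM}\to\Delta^*\mathcal F$ of pointed families over $M$. Writing $\Delta_!$ for the left adjoint of $\Delta^*$, we obtain $T$-equivariant equivalences
\begin{equation}\label{E:thom}
Z\simeq\Delta_!\,S^{TM}\qquad\text{and}\qquad E\simeq\Delta_!\,f^*S^{TN}.
\end{equation}
In particular, each fiber of $Z$ and of $E$ is the Thom space of a $d$-plane bundle over a homotopy fiber of $\Delta$, and is $(d-1)$-connected.

\subsection{Duality}
We need the following form of Poincar\'e duality \cite{klein:dual, MS}. For a compact manifold $P$ and a family of spectra $\mathcal F$ over $P$, there is an equivalence
\[
\Sect(P,\p P;\mathcal F)\;\simeq\;\hocolim_P\,(S^{-TP}\wedge\mathcal F).
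\]
It is natural in $\mathcal F$, and it takes extension by zero from a submanifold of codimension zero to the map induced by inclusion. The next lemma is a standard refinement of Atiyah's theorem \cite{atiyah} on the stable homotopy invariance of $S^{TM}$.

\begin{lemma}\label{L:duality}
There are a $T$-equivariant equivalence $\phi:\Sigma^\infty S^{TM}\to\Sigma^\infty f^*S^{TN}$ over $M$ and a $T$-equivariant homotopy between the sections $\Delta_!(\phi)\circ s_+$ and $s_+$ of $\Sigma^\infty E$.
\end{lemma}

\begin{proof}
For a family of spectra $\mathcal F$ over $M$, consider the map
\begin{equation}\label{E:corep}
\Map_M(\Sigma^\infty S^{TM},\mathcal F)\longrightarrow\Sect(B;\Delta_!\,\mathcal F),\qquad \phi\mapsto\Delta_!(\phi)\circ s_+.
\end{equation}
It regards $\phi$ as a section over $(U,\p U)$ and extends it by zero. Poincar\'e duality identifies it with the natural map
\[
\hocolim_M\,(\Delta^*S^{-TB}\wedge\mathcal F)\longrightarrow\hocolim_B\,(S^{-TB}\wedge\Delta_!\,\mathcal F),
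\]
which is an equivalence by the projection formula. Take $\mathcal F=\Sigma^\infty f^*S^{TN}$. The map \eqref{E:corep} is then $T$-equivariant, hence an equivalence on homotopy fixed points. The invariant section $s_+$ of $\Sigma^\infty E$ therefore determines $\phi$ and the homotopy.

The same argument on $N$, transported along $f$, shows that $\Sigma^\infty f^*S^{TN}$ with its section $s_+$ also corepresents the functor $\mathcal F\mapsto\Sect(B;\Delta_!\,\mathcal F)$. By the Yoneda lemma, $\phi$ is an equivalence.
\end{proof}

\subsection{The stable section}
For a space $Y$, let $QY$ be the homotopy fiber over $1$ of the map $\Omega^\infty\Sigma^\infty(Y_+)\to\Omega^\infty\Sigma^\infty S^0$. This functor needs no base point, it takes a point to a contractible space, and there is a natural map $Y\to QY$. A choice of base point identifies $QY$ with $\Omega^\infty\Sigma^\infty Y$. We apply $Q$ to families fiber by fiber.

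\begin{proposition}\label{P:sigma}
There is a section $\sigma$ of $QE$ over $A\times I$, equal to $s_\pm$ on $A\times\{\pm1\}$, such that
\begin{itemize}
\item the induced pointed map $Z\to QE$ represents $\Delta_!(\phi)$, and
\item $\sigma$ intertwines the involution $(b,t)\mapsto(Tb,-t)$ with $Tr$.
\end{itemize}
\end{proposition}

\begin{proof}
The section $\Delta_!(\phi)\circ s_+$ has a canonical null-homotopy over $A$. Combining it with the homotopy of Lemma \ref{L:duality}, we get a $T$-equivariant family of paths in $QE_b$ from $s_-$ to $s_+$, parametrized by $b\in A$. This family has the first property by construction.

Applying $Q$ to the maps $Y_b\times\{t\}\to E_b$ gives a $T$-equivariant map from $QY_b$ to the space of paths in $QE_b$ from $s_-$ to $s_+$. This map is an equivalence, because a base point in $Y_b$ turns it into $QY_b\to\Omega Q\Sigma Y_b$. We can therefore deform our family of paths so that it comes from a $T$-equivariant section of $QY$ over $A$. Paths coming from $QY_b$ satisfy $\gamma(-t)=r\gamma(t)$, and the second property follows.
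\end{proof}


\section{The desuspension obstruction}\label{S:obstruction}
Let $G$ be the trivial group or the group of order two. Our task is to lift $\sigma$ to a $G$-equivariant section of $E$, relative to $A\times\p I$. Such a lift gives a map $Z\to E$ which is a stable equivalence on fibers, by Lemma \ref{L:duality} and Proposition \ref{P:sigma}. Since the fibers are simply connected, this map is an equivalence. Thus $f$ will be admissible, and equivariantly so if $G=\Z/2$.

\subsection{Definition}
If $Y$ is $(d-1)$-connected and $H=H_d(Y)$, then the pair $(QY,Y)$ is $(2d-1)$-connected, and there is a natural isomorphism
\begin{equation}\label{E:ehp}
\pi_{2d}(QY,Y)\;=\;(H\otimes H)\big/\big(u\otimes v-(-1)^d\,v\otimes u\big);
\end{equation}
see Milgram \cite{milgram}. We apply this to the fibers of $E$.

Write $\pi=\pi_1(M)$, $\Gamma=\pi_1(A/G)$ and $\Gamma_1=\pi_1(\p A/G)$. Since $d\ge 3$, we have $\Gamma=(\pi\times\pi)\rtimes G$ and $\Gamma_1=\pi\times G$, with $\pi$ embedded diagonally. The components of a homotopy fiber of $\Delta$ form the $\Gamma$-set $\Gamma/\Gamma_1=\pi$, with the action
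\[
(a,b)\cdot x=a\,x\,b^{-1}\qquad\text{and}\qquad T\cdot x=x^{-1}.
\]
We write $\Gamma_x$ for the stabilizer of $x\in\pi$.

By \eqref{E:thom}, the group $H=H_d(E_b)$ has a basis $e_x$, $x\in\pi$, which $\Gamma$ permutes up to signs. Let $\Lambda$ be the $\Gamma$-module \eqref{E:ehp}, twisted by the orientation character of $(A\times I)/G$. Then
\[
\Lambda=\bigoplus\,\Lambda_{x,y},
\]
where $\{x,y\}$ runs over unordered pairs of possibly equal elements of $\pi$, and $\Lambda_{x,y}$ is generated by $e_x\otimes e_y$. This summand is infinite cyclic if $x\ne y$.

The first obstruction to lifting $\sigma$ is a class in
\[
H^{2d}\big((A\times I)/G,\,(A\times\p I)/G\big)
\]
with the coefficients \eqref{E:ehp}. We denote its Poincar\'e dual by
\[
o_G\in H_1(A/G,\,\p A/G;\,\Lambda).
\]
There are no further obstructions. Indeed, $A\times I$ has dimension $2d+1$, and the relative cohomology in that degree is dual to $H_0(A/G,\p A/G)$, which vanishes for all coefficients. We will study $o_G$ by means of the exact sequence
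\begin{multline}\label{E:les}
H_1(\Gamma_1;\Lambda)\xrightarrow{\;i_1\;}H_1(\Gamma;\Lambda)\longrightarrow H_1(A/G,\p A/G;\Lambda)\\
\xrightarrow{\;\p\;}H_0(\Gamma_1;\Lambda)\xrightarrow{\;i_0\;}H_0(\Gamma;\Lambda).
\end{multline}

\subsection{Ordered pairs}
In this subsection $G$ is trivial, and we write $o=o_G$.

\begin{lemma}\label{L:boundary}
For every homotopy equivalence $f$ we have $\p o=0$.
\end{lemma}

\begin{proof}
The class $\p o$ is dual to the obstruction to lifting $\sigma$ over $\p A\times I$ relative to both ends. Attach $\p A\times I$ to $U$ along $\p A\times\{1\}$ to obtain a larger disk bundle $U^+$ over $M$. The sections $s_+$ on $U$ and $\sigma$ on $\p A\times I$ form a section of $QE$ over $U^+$ which equals $s_-$ on $\p U^+$. It is already lifted over $U$. The obstruction to lifting it relative to $\p U^+$ is therefore dual to the image of $\p o$ under the isomorphism $H_0(\p A;\Lambda)\to H_0(U^+;\Lambda)$.

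By Proposition \ref{P:sigma}, this section is homotopic relative to $\p U^+$ to the one given by the composition
\[
S^{TM}\xrightarrow{\;\phi\;}Q(f^*S^{TN})\longrightarrow Q(\Delta^*E).
\]
The second arrow comes from the unit $f^*S^{TN}\to\Delta^*\Delta_!\,f^*S^{TN}$, which induces the inclusion $\Z e_1\subset H$ on the homology of the fibers. Naturality of the obstruction shows that $\p o$ lies in the summand $H_0(\Gamma_1;\Lambda_{1,1})$.

The $\Gamma$-module $\bigoplus_x\Lambda_{x,x}$ is a direct summand of $\Lambda$, and it is induced from the $\Gamma_1$-module $\Lambda_{1,1}$. By Shapiro's lemma, $i_0$ is injective on $H_0(\Gamma_1;\Lambda_{1,1})$. Since $i_0(\p o)=0$, the result follows.
\end{proof}

\begin{proposition}\label{P:ordered}
Suppose that $M$ is orientable of odd dimension, or that no non-trivial element of $\pi$ is conjugate to its inverse. Then $o=0$, so that $f$ is admissible.
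\end{proposition}

\begin{proof}
By Lemma \ref{L:boundary} and \eqref{E:les}, it is enough to show that $i_1$ is onto. By Shapiro's lemma, $H_1(\Gamma;\Lambda)$ is the direct sum of the groups $H_1(K;\Lambda_{x,y})$, where $\{x,y\}$ runs over representatives of the $\Gamma$-orbits and $K$ is the stabilizer of $\{x,y\}$. The subgroup $K^+=\Gamma_x\cap\Gamma_y$ has index at most two in $K$, and it is contained in a conjugate of $\Gamma_1$. Hence the image of $i_1$ contains the image of
\begin{equation}\label{E:K}
H_1(K^+;\Lambda_{x,y})\longrightarrow H_1(K;\Lambda_{x,y}).
\end{equation}
It remains to show that \eqref{E:K} is onto when $K\ne K^+$.

In that case $x\ne y$, and some $(a,b)\in\Gamma$ satisfies $axb^{-1}=y$ and $ayb^{-1}=x$. It follows that $b\,(x^{-1}y)\,b^{-1}=y^{-1}x$, which the second hypothesis rules out.

Under the first hypothesis, $A\times I$ is orientable and $\Gamma$ permutes the basis $e_x$ without signs. Then $K^+$ acts trivially on $\Lambda_{x,y}=\Z$, while the other elements of $K$ act by $(-1)^d=-1$. The cokernel of \eqref{E:K} is $H_1(K/K^+;\Lambda_{x,y})$. This is the first homology of $\Z/2$ with coefficients in the integral sign representation, which is zero.
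\end{proof}

\subsection{Unordered pairs}

\begin{proposition}\label{P:unordered}
If $\pi$ is finite of odd order, then $f$ is equivariantly admissible.
\end{proposition}

\begin{proof}
Let $G=\Z/2$. Every element of $\pi$ has a unique square root, and only the identity is conjugate to its inverse. Define the midpoint of a pair by
\[
m(x,y)=x\,(x^{-1}y)^{1/2}.
\]
Writing $y=xc^2$, one checks that $m(x,y)=xc=m(y,x)$, that $m(x^{-1},y^{-1})=c^{-1}x^{-1}$, and that $m$ commutes with left and right translations. Thus $m$ is a $\Gamma$-equivariant map from unordered pairs to $\pi$.

Write $\Lambda=\Lambda'\oplus\Lambda''$, where $\Lambda'$ is the sum of the $\Lambda_{x,y}$ with $m(x,y)=1$, and $\Lambda''$ is the sum of the others. Then $\Lambda$ is induced from the $\Gamma_1$-module $\Lambda'$, so $H_*(\Gamma_1;\Lambda')\to H_*(\Gamma;\Lambda)$ is an isomorphism. In particular, $i_1$ is onto and $i_0$ is injective on $H_0(\Gamma_1;\Lambda')$.

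The group $H_0(\pi;\Lambda'')$ splits according to the conjugacy class of the midpoint, and $T$ permutes the summands freely. Therefore the transfer $H_0(\Gamma_1;\Lambda'')\to H_0(\pi;\Lambda'')$ is injective. The transfer is Poincar\'e dual to pulling back to the double cover, so it takes $\p o_G$ to the class of Lemma \ref{L:boundary}, which is zero. Hence $\p o_G$ lies in $H_0(\Gamma_1;\Lambda')$. The exactness of \eqref{E:les} now gives first $\p o_G=0$ and then $o_G=0$.
\end{proof}

Propositions \ref{P:reduction}, \ref{P:ordered} and \ref{P:unordered} prove that (a) implies (b), as well as the last two statements of the theorem. Clearly (b) implies (c).


\section{Cyclic covers of deleted squares}\label{S:covers}
In this section and the next, $X$ is a closed manifold with $\chi=\chi(X)\ne 0$, possibly a point. Its dimension is even, so $n=3+\dim X$ is odd. Choose a CW structure on $X$ with $\nu$ cells and set $c=8\nu^2+1$. We will prove the following result.

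\begin{theorem}\label{T:negative}
Let $p\ge(c+1)(c+5)$ be a prime which divides neither $\chi$ nor the order of the torsion subgroup of $H_1(X)$. Then $F_2(L(p,1)\times X)$ and $F_2(L(p,2)\times X)$ are not homotopy equivalent.
\end{theorem}

There are infinitely many such primes with $p\equiv 1\pmod 8$. For these, $2$ is a square mod $p$, so $L(p,1)$ and $L(p,2)$ are homotopy equivalent \cite{cohen}. Theorem \ref{T:negative} thus shows that (c) implies (a).

\subsection{Definition}
Let $q=1$ or $2$. Consider the flow
\[
\rho_s(z_1,z_2)=(e^{2\pi is/p}z_1,\;e^{2\pi iqs/p}z_2)
\]
on $S^3$. The lens space $L(p,q)$ is the quotient by the group $\Z/p$ generated by $\rho_1$. Let $\eta\in H^1(L(p,q);\F_p)$ be the class taking value $1$ on $\rho_1$, and write
\[
W_q=L(p,q)\times X\qquad\text{and}\qquad P_q=F_2(W_q).
\]
The inclusion $P_q\subset W_q\times W_q$ is an isomorphism on fundamental groups.

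The class $\eta\times1-1\times\eta$ defines the $p$-fold cover
\[
R_q=\big((S^3\times S^3)/(\Z/p)\big)\times X\times X
\]
of $W_q\times W_q$, where $\Z/p$ acts diagonally. For each $s\in\R$, the manifold $W_q$ embeds in $R_q$ by the formula
\[
\iota_s([z],x)=([z,\rho_sz],x,x).
\]
The preimage of the diagonal is the disjoint union $\Theta$ of the submanifolds $\Delta_k=\iota_k(W_q)$, $k\in\Z/p$. The induced cover of $P_q$ is $\hat P_q=R_q-\Theta$.

To allow for non-orientable $X$, we call a character $\ep:\pi_1(X\times X)\to\{\pm1\}$ \emph{suitable} if its restriction to the diagonal is the orientation character of $X$. An example is the orientation character of the first factor. We write $\F_p^\ep$ for the corresponding local system, and note that $\F_p^\ep\otimes\F_p^\ep=\F_p$.

\subsection{Homotopy invariance}
When $X$ is a point, Evans-Lee and Saveliev \cite[Section 6]{ES} recognized the diagonal subgroup of $\pi_1(P_q)$ by its trivial action on the second cohomology of the universal cover. The first half of the next proof is a version of their argument with local coefficients.

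\begin{lemma}\label{L:cover}
If $P_1\simeq P_2$, then there is a homotopy equivalence $\hat P_1\to\hat P_2$ under which a suitable character pulls back to a suitable character.
\end{lemma}

\begin{proof}
For $\psi=(\psi_1,\psi_2)\in H^1(W_q\times W_q;\F_p)$ and a sign character $\ep$ of $\pi_1(X\times X)$, let $\mathcal L$ be the complex local system of rank one with holonomy $\ep\cdot\exp(2\pi i\psi/p)$. Suppose that $\psi$ is non-zero on the $p$-torsion subgroup of $H_1(P_q)$. By the choice of $p$, this means that $\mathcal L$ is non-trivial on one of the two lens space factors. The K\"unneth formula gives $H^*(W_q\times W_q;\mathcal L)=0$. By the Thom isomorphism,
\[
H^{n-1}(P_q;\mathcal L)=H^n(W_q\times W_q,P_q;\mathcal L)=H^0(W_q;\Delta^*\mathcal L\otimes\mathcal O),
\]
where $\mathcal O$ is the orientation system of $W_q$. Since $p$ is odd, this group is non-zero if and only if $\psi_1+\psi_2=0$ and $\ep$ is suitable.

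Pull back the class $(\eta,-\eta)$ and a suitable character along an equivalence $P_1\to P_2$. Every sign character of $\pi_1(P_1)$ comes from $X\times X$, so the above criterion applies. We obtain a suitable character and a class $(\psi_1,-\psi_1)$, where $\psi_1=\lambda\eta+\omega$ with $\lambda\ne 0$ and $\omega\in H^1(X;\F_p)$.

The class $\omega$ is the reduction of an integral class, because $H_1(X)$ has no $p$-torsion. Choose a smooth map $\theta:X\to\R/\Z$ representing $-\omega/\lambda$ mod $p$. The diffeomorphism $([z],x)\mapsto([\rho_{\theta(x)}z],x)$ of $W_1$ pulls $\psi_1$ back to $\lambda\eta$. Its square identifies $\hat P_1$ with the cover of $P_1$ defined by $(\psi_1,-\psi_1)$, and it preserves the sign characters.
\end{proof}


\section{Cup products}\label{S:cup}
Fix a suitable character $\ep$, and let $\mathcal H_q=H^{n-1}(\hat P_q;\F_p^\ep)$. Since $n-1$ is even, the cup product
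\[
\mathcal H_q\times\mathcal H_q\longrightarrow H^{2n-2}(\hat P_q;\F_p)
\]
is symmetric. We will show that $\mathcal H_q$ contains $p-1$ linearly independent classes with vanishing pairwise products when $q=1$, but not when $q=2$. As this holds for every suitable $\ep$, Theorem \ref{T:negative} will follow from Lemma \ref{L:cover}.

\subsection{Generators}
Poincar\'e duality identifies $\mathcal H_q$ with $H_{n+1}(R_q,\Theta)$ and $H^{2n-2}(\hat P_q;\F_p)$ with $H_2(R_q,\Theta)$, both with twisted $\F_p$ coefficients. The first twist restricts to the orientation system on $\iota_s(W_q)$, and the second one is trivial there.

As in Longoni and Salvatore \cite{LS}, we use the submanifolds
\[
A_k=\bigcup_{k\le s\le k+1}\iota_s(W_q)\;\cong\;W_q\times[k,k+1],\qquad k\in\Z/p.
\]
Each $A_k\cap\hat P_q$ is a properly embedded submanifold of $\hat P_q$, and it defines a class $a_k\in\mathcal H_q$. The boundary of $a_k$ in $H_n(\Theta)=(\F_p)^p$ is $[\Delta_{k+1}]-[\Delta_k]$, so $a_0,\ldots,a_{p-2}$ are linearly independent.

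The first factor of $R_q$ is an $S^3$-bundle over a lens space, and therefore $\dim H_{n+1}(R_q)\le 8\nu^2$. The exact sequence of the pair $(R_q,\Theta)$ gives
\begin{equation}\label{E:dim}
\dim\mathcal H_q\;\le\;(p-1)+c.
\end{equation}

When $q=1$, the circle $\R/p\Z$ acts freely on $S^3$, and the submanifolds $A_k\cap\hat P_1$ are disjoint. Thus $a_ka_l=0$ for $k\ne l$, which is our claim about $\mathcal H_1$.

\subsection{Calculations}
Now let $q=2$. It is convenient to relabel by setting
\[
D_{2k}=\Delta_k\qquad\text{and}\qquad b_{2k+1}=a_k,
\]
with all indices in $\Z/p$. The boundary of $b_j$ is then $[D_{j+1}]-[D_{j-1}]$.

Let $C_1$ and $C_2$ be the circles $z_1=0$ and $z_2=0$ in $L(p,2)$, oriented by the flow. Any flow line with $0\le s\le 1$ is a loop representing $\rho_1$. Such a loop runs once around $C_2$ but twice around $C_1$, so $[C_2]=2[C_1]$. Define $\p_j$ as the composition
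\[
H^{2n-2}(\hat P_2;\F_p)=H_2(R_2,\Theta)\longrightarrow H_1(D_j;\F_p)\longrightarrow H_1(L(p,2);\F_p)=\F_p,
\]
where $[C_1]$ corresponds to $1\in\F_p$.

\begin{lemma}\label{L:products}
We have $\p_j(b_{j\pm1}^2)=\pm3\chi$ and $\p_j(b_j\,b_{j\pm1})=\pm\chi$, with unspecified signs on the right. The functional $\p_j$ vanishes on all other products $b_kb_l$.
\end{lemma}

\begin{proof}
The product of the classes of two cleanly intersecting, properly embedded submanifolds is dual to the zero set of a generic section of the excess bundle over their intersection.

The equation $\rho_sz=\rho_{s'}z$ holds only if $s'\equiv s\pmod p$, or if $z_1=0$ and $s'\equiv s+p/2\pmod p$. Over $C_1$, the point $\rho_sz$ depends only on the parameter $2s$ mod $p$. On the submanifold representing $b_j$, this parameter runs over $[j-1,j+1]$. It follows that the submanifolds representing $b_k$ and $b_l$ are disjoint in $\hat P_2$ unless $k-l=0$ or $\pm1$. Those representing $b_j$ and $b_{j+1}$ meet in $C_1\times X\times(j,j+1)$.

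Denote the coordinates on the second copy of $S^3$ by $(y_1,y_2)$. Near the intersection, the two sheets in $(S^3\times S^3)/(\Z/p)$ are given by $y_1=\pm e^{i\vartheta}z_1$, where $2\vartheta=\arg y_2-\arg z_2$. They are transverse. In $X\times X$, both submanifolds lie over the diagonal, so the excess bundle is $TX$. Hence $b_jb_{j+1}$ is dual to $\pm\chi$ times the annulus $C_1\times[j,j+1]$, whose ends lie in $D_j$ and $D_{j+1}$.

For the square $b_j^2$, the excess bundle is the normal bundle. It is the pullback of $\zeta\oplus TX$, where $\zeta$ is the plane bundle over $L(p,2)$ normal to the flow. The gradient of $|z_1|^2$ is a section of $\zeta$ which vanishes transversely along $C_1$ and $C_2$. Both circles have index $+1$, since the function has a minimum on one and a maximum on the other. The Euler class of $\zeta$ is therefore dual to $[C_1]+[C_2]=3[C_1]$. Thus $b_j^2$ is dual to $\pm\chi$ times $(C_1+C_2)\times[j-1,j+1]$, and the boundary of this chain lies in $D_{j-1}\cup D_{j+1}$. The formulas follow.
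\end{proof}

Define a quadratic form on $\mathcal H_2$ by $\Phi_j(h)=\p_j(h^2)$. Let $u_j(h)$ be the coefficient of $[D_j]$ in the boundary of $h$. If $u_j(h)=0$, then $h$ extends over $\hat P_2\cup D_j$. So does $h^2$, and hence $\Phi_j(h)=0$. It follows that
\[
\Phi_j=u_jw_j
\]
for some linear functional $w_j$ on $\mathcal H_2$.

Let $\beta:(\F_p)^p\to\mathcal H_2$ be the map $\beta(\alpha)=\sum\alpha_jb_j$. Then $u_j\circ\beta=\alpha_{j-1}-\alpha_{j+1}$. Since this functional divides $\Phi_j\circ\beta$, Lemma \ref{L:products} forces
\[
w_j\circ\beta=\pm\chi\,(3\alpha_{j-1}+2\delta_j\alpha_j+3\alpha_{j+1})\quad\text{with}\quad\delta_j=\pm1.
\]
Therefore $u_j\circ\beta$ and $w_j\circ\beta$ span the plane
\[
\Pi_j=\langle\,3\alpha_{j-1}+\delta_j\alpha_j,\;\;\delta_j\alpha_j+3\alpha_{j+1}\,\rangle
\]
of linear functionals on $(\F_p)^p$.

\begin{lemma}\label{L:planes}
If $j\ne l$, then $\Pi_j\cap\Pi_l=0$.
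\end{lemma}

\begin{proof}
Every non-zero element of $\Pi_j$ involves at least two of the variables $\alpha_{j-1}$, $\alpha_j$, $\alpha_{j+1}$. This settles the case $l\ne j\pm1$. An element of $\Pi_j\cap\Pi_{j+1}$ is a multiple of both $\delta_j\alpha_j+3\alpha_{j+1}$ and $3\alpha_j+\delta_{j+1}\alpha_{j+1}$. These are linearly independent, because their determinant is $-8$ or $-10$ and $p>5$.
\end{proof}

\subsection{Comparison}

\begin{proposition}
The space $\mathcal H_2$ does not contain $p-1$ linearly independent classes with vanishing pairwise products.
\end{proposition}

\begin{proof}
Suppose that such classes exist, and let $\mathcal V$ be their span. By \eqref{E:dim}, both $\mathcal V$ and the image of $\beta$ have codimension at most $c$ in $\mathcal H_2$. The annihilator of $\beta^{-1}(\mathcal V)$ in the dual of $(\F_p)^p$ thus has dimension at most $c$.

Since $p\ge(c+1)(c+5)$, we can find $c+1$ disjoint intervals in $\Z/p$, each consisting of $c+5$ consecutive indices. Functionals with disjoint supports are linearly independent, so one of these intervals supports no non-zero element of the annihilator. Let $\mathcal J$ be the set of its $c+3$ interior indices. The planes $\Pi_j$, $j\in\mathcal J$, are supported in this interval.

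A linear relation on $\mathcal V$ among the functionals $u_j$, $w_j$, $j\in\mathcal J$, pulls back to a relation on $\beta^{-1}(\mathcal V)$, and hence holds on all of $(\F_p)^p$. By Lemma \ref{L:planes}, the spans
\[
\Pi'_j=\langle\,u_j|_{\mathcal V},\;w_j|_{\mathcal V}\,\rangle,\qquad j\in\mathcal J,
\]
are two-dimensional and have pairwise trivial intersections.

The form $\Phi_j|_{\mathcal V}$ has rank two, and it is diagonal in the given basis of $\mathcal V$. The plane $\Pi'_j$ is the annihilator of its radical, so it is spanned by two elements of the dual basis. Since the intersections are trivial, these pairs of basis elements are disjoint. The $2c+6$ functionals $u_j$, $w_j$, $j\in\mathcal J$, are therefore linearly independent.

On the other hand, their compositions with $\beta$ involve only $c+5$ variables. As the image of $\beta$ has codimension at most $c$, the functionals span a space of dimension at most $2c+5$. This is a contradiction.
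\end{proof}

This completes the proofs of Theorem \ref{T:negative} and of the theorem in the introduction.


\section{Products with a circle}\label{S:circle}
One direction of the corollary is contained in the theorem. For the other, write $W=L\times S^1$ and $W'=L'\times S^1$, and let $h:F_2(W)\to F_2(W')$ be a homotopy equivalence. Comparing the torsion subgroups of the fundamental groups shows that $\pi_1(L)$ and $\pi_1(L')$ have the same order.

The restriction $H^*(W\times W)\to H^*(F_2(W))$ is onto, and its kernel is generated by the class of the diagonal, which has degree $d+1$. Modulo torsion, $H^1(F_2(W))$ has a basis $t_1,t_2$ coming from the two circles, and $H^d(F_2(W))$ has a basis $\ell_1,\ell_2$ coming from the two copies of $L$. Rationally, the class of the diagonal is $\pm(t_1-t_2)(\ell_1-\ell_2)$. The kernel of the rational cup product
\[
H^1(F_2(W))\otimes H^d(F_2(W))\longrightarrow H^{d+1}(F_2(W))
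\]
is thus spanned by $(t_1-t_2)\otimes(\ell_1-\ell_2)$. The same holds for $W'$, so $h^*$ takes the line through $\ell'_1-\ell'_2$ to the line through $\ell_1-\ell_2$.

The annihilator of $\ell_1-\ell_2$ in $H_d(F_2(W))$ modulo torsion is generated by the class of the map
\[
j:L\to F_2(W),\qquad j(x)=((x,1),(x,-1)).
\]
It follows that $h_*j_*[L]=\pm j'_*[L']$ modulo torsion. Composing $h\circ j$ with the projection to the first copy of $L'$, we obtain a map $L\to L'$ of degree $\pm1$. This map is onto on fundamental groups, and hence an isomorphism on them. Its lift to the universal covers is a map of spheres of degree $\pm1$, so the map is a homotopy equivalence.

Finally, the space of unordered pairs in $W$ has fundamental group $(\pi_1(L)\times\Z)^2\rtimes\Z/2$. Its subgroup $\pi_1(F_2(W))$ consists precisely of the elements with finitely many conjugates. Any homotopy equivalence of the unordered spaces therefore lifts to the ordered ones. This proves the corollary.

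\begin{example}
The $4$-manifolds $L(7,1)\times S^1$ and $L(7,2)\times S^1$ have homotopy equivalent spaces of ordered pairs, and of unordered pairs, of distinct points. They are not diffeomorphic. Indeed, a diffeomorphism would lift to the infinite cyclic covers and produce an $h$-cobordism between $L(7,1)$ and $L(7,2)$, whereas $h$-cobordant lens spaces are isometric \cite{AB}.
\end{example}


\end{document}
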